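# Complete intersection toric ideals can be recognized in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermejo and García-Marco gave an algorithm that decides whether a simplicial toric ideal is a complete intersection. It relies on subproblems that are NP-hard in general. We remove the simplicial hypothesis and obtain a deterministic polynomial-time algorithm for all toric ideals, and more generally for all positive lattice ideals. In the affirmative case it returns minimal generators. The main ingredient is a polynomial-time algorithm for membership in complete intersection semigroups.

## 1. Introduction

Let $K$ be a field. For $u\in\mathbb Z^n$, with positive and negative parts $u^+,u^-$, put $f_u=x^{u^+}-x^{u^-}\in K[x_1,\dots,x_n]$. A lattice $L\subseteq\mathbb Z^n$ is *positive* if $L\cap\mathbb N^n=\{0\}$. Its lattice ideal $I_L=(f_u:u\in L)$ has height $\operatorname{rank}L$ [ES]. It is a *complete intersection* if it can be generated by that many elements.

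The toric ideal $I_{\mathcal A}$ of $\mathcal A=\{a_1,\dots,a_n\}\subset\mathbb N^m\setminus\{0\}$ is the lattice ideal of the positive lattice $\{u:\sum u_ia_i=0\}$.

### Previous results

Complete intersections were characterized by recursive gluing by Delorme [De] for monomial curves, by Fischer, Morris and Shapiro [FMS] for toric ideals, and by Morales and Thoma [MT] for positive lattice ideals. A direct use of this characterization involves exponentially many partitions, with semigroup membership tests for each.

Bermejo, García-Marco and Salazar-González [BGS] gave a recognition algorithm for monomial curves. The main theorem of Bermejo and García-Marco [BG] extends it to simplicial toric ideals. Their algorithm tests membership in arbitrary semigroups, which is NP-complete already for $m=1$ [Sc, Chapter 18], and no polynomial bound is claimed for it.

To my knowledge, the best general complexity bound has been that recognition lies in NP; see [FMS], [SSS] and the introduction of [BGR]. Bermejo, García-Marco and Reyes [BGR] proved that it lies in P for toric ideals of graphs. Finding good criteria for *not* being a complete intersection was posed as an open problem in [FMS, p. 3144], and this was recently recalled in [Ma].

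### New results

All integers are written in binary. Neither the dimension nor the codimension is fixed.

**Theorem A.** *There is a deterministic polynomial-time algorithm which, given a basis of a positive lattice $L$, decides whether $I_L$ is a complete intersection. If it is, the algorithm returns $\operatorname{rank}L$ binomials generating $I_L$. In particular, this holds for every toric ideal $I_{\mathcal A}$, with $\mathcal A$ as input.*

**Theorem B.** *There is a deterministic polynomial-time algorithm which, given $\mathcal A$ such that $I_{\mathcal A}$ is a complete intersection and given $a\in\mathbb Z^m$, either finds $c\in\mathbb N^n$ with $\sum c_ia_i=a$ or reports that none exists.*

As far as I know, both theorems are new even for $m=1$. I have not tried to optimize the exponents.

The proof has three parts.

* Section 3 solves membership when a gluing tree is given. It combines noisy binary search by weighted medians [Ho], averaging with earlier weights [BW], and heavy paths [ST].
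* Section 4 finds the tree in dimension one. It adapts the counting argument for critical binomials from [De, BGS, BG], but tests membership only for trees that have already been built.
* Section 5 reduces the general case to dimension one. The idea of enlarging a complete intersection lattice ideal to one of greater height appears in Eto [Et]. We have to do this efficiently and without knowing the generators.

We use the standard polynomial-time algorithms for linear programming and Hermite normal forms [Sc], and for submodular function minimization [GLS, Chapter 10].

## 2. Preliminaries

Put $E=\{1,\dots,n\}$. For $X\subseteq E$, identify $\mathbb Z^X$ with the vectors supported in $X$. Write $u|_X$ for the projection of $u$ to $\mathbb Z^X$, and put $L_X=L\cap\mathbb Z^X$.

For a positive lattice $L$, linear programming gives $w\in\mathbb Z_{>0}^n$ orthogonal to $L$. For $u\in L$ put
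$$\deg u=w\cdot u^+=w\cdot u^-.$$
The ideal $I_L$ is homogeneous for the grading $\deg x_i=w_i$.

We use two standard facts about a subset $B\subseteq L$ and the ideal $J_B=(f_u:u\in B)$.

**(F1)** We have $x^c-x^{c'}\in J_B$ if and only if $c$ and $c'$ are joined by a path in $\mathbb N^n$ with steps in $\pm B$. Indeed, $J_B$ is spanned over $K$ by the differences of monomials joined by one such step. Consequently, if $J_B=I_L$, then every $u\in L$ is a sum of elements of $\pm B$ of degree at most $\deg u$.

**(F2)** If $B$ spans $L$, then $I_L=J_B:(x_1\cdots x_n)^\infty$ [MS, Lemma 7.6].

Consider a rooted tree with leaf set $E$ in which each internal node has two children. For a node $v$, let $E_v$ be the set of leaves at or below $v$, and let $T_v$ be the set of internal nodes at or below $v$.

A **tree system** is such a tree together with a *label* $b_v\in\mathbb Z^{E_v}$ at each internal node $v$. We require $b_v$ to be nonnegative on the leaves below one child and nonpositive on the leaves below the other. Zero labels are allowed.

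**Proposition 1 (the gluing theorem).** *Let $L$ be positive.*

(a) *If $I_L$ is a complete intersection, there is a tree system in which $\{b_t:t\in T_v\}$ spans $L_{E_v}$ for every node $v$.*

(b) *If the labels of a tree system span $L$, then the nonzero labels form a basis of $L$ and their binomials generate $I_L$. Thus $I_L$ is a complete intersection.*

*In particular, being a complete intersection does not depend on $K$.*

*Proof.* (a) By [MT, Theorem 3.14], if $L\ne0$ and $I_L$ is a complete intersection, there are a partition $E=E_1\sqcup E_2$ into nonempty sets and a vector $b\in L$ such that
$$b^+\in\mathbb N^{E_1},\qquad b^-\in\mathbb N^{E_2},\qquad L=L_{E_1}+L_{E_2}+\mathbb Zb,$$
and both $I_{L_{E_1}}$ and $I_{L_{E_2}}$ are complete intersections. Apply this recursively. For a zero lattice, use any tree with zero labels.

(b) We use induction on $n$. Let $E_1,E_2$ be the leaf sets below the children of the root, and write the root label as $p-q$ with $p\in\mathbb N^{E_1}$ and $q\in\mathbb N^{E_2}$. The functional $u\mapsto w\cdot u|_{E_1}$ vanishes on all other labels. It is nonzero on $p-q$ unless $p-q=0$. This gives linear independence.

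Suppose that $c=(c_1,c_2)$ and $c'=(c_1',c_2')$ in $\mathbb N^n$ differ by an element of $L$. After exchanging them if necessary, the root label has a coefficient $z\ge0$ in $c'-c$. Then there is a path
$$(c_1,c_2)\to(c_1,c_2'+zq)\to(c_1+zp,c_2')\to(c_1',c_2')$$
in $\mathbb N^n$ whose steps are labels up to sign. Its first and last parts exist by induction. Now apply (F1). ∎

## 3. Membership for a given tree

**Theorem 2.** *Given a tree system and $u\in\mathbb Z^n$, one can in polynomial time either find integers $z_v$ with*
$$u+\sum_v z_vb_v\ge0 \tag{1}$$
*or report that none exist.*

Let $H\ge2$ bound the absolute values of the input entries. By the standard bound for integer programs [Sc, Theorem 17.1], if (1) has an integer solution, it has one with all $|z_v|\le n\Delta$. Here $\Delta=(nH)^n$ bounds the subdeterminants of the system. We therefore search in
$$R=\{z\in\mathbb Z:|z|\le n(nH)^n\}.$$

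### The algorithm

Put $n_v=|E_v|$. Name the children of each internal node $v$ the *light* child $\ell(v)$ and the *heavy* child $h(v)$, with $n_{\ell(v)}\le n_{h(v)}$. After changing signs of labels, we may assume
$$b_v\ge0\text{ on }E_{\ell(v)},\qquad b_v\le0\text{ on }E_{h(v)}.$$

A *head* is the root or a light child. The *heavy path* of a head $v$ is $v,h(v),h(h(v)),\dots$, ending at a leaf. Every node lies on exactly one heavy path. For an internal node $t$ on the heavy path of $v$, put
$$s_t=\left\lceil 6n_v^3/n_{\ell(t)}^3\right\rceil,\qquad S_t=\{t\}\cup T_{\ell(t)}.$$
The sets $S_t$ along this path partition $T_v$.

Each internal node $t$ has a weight function $\mu_t:R\to\mathbb Q_{>0}$, initially equal to $1$. **These weights are global and are kept between calls.** A *median* of $\mu_t$ is an element $y\in R$ such that each of $\{z<y\}$ and $\{z>y\}$ carries at most half of the total weight.

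**Procedure $\mathrm{Try}(t,u)$.**

1. If $t$ is a leaf, succeed if $u_t\ge0$ and fail otherwise. In either case, return.
2. Save the functions $\mu_r$ for $r\in S_t$.
3. Do the following $s_t$ times. Take the least median $y$ of $\mu_t$ and call $\mathrm{Try}(\ell(t),u+yb_t)$.
   * On success, record $y$ and the returned solution. Multiply $\mu_t(z)$ by $3/2$ for $z<y$ and by $1/2$ for $z\ge y$.
   * On failure, multiply $\mu_t(z)$ by $3/2$ for $z>y$ and by $1/2$ for $z\le y$.
4. For each $r\in S_t$, replace $\mu_r$ by the average of its current and saved versions.
5. If no success was recorded, fail. Otherwise let $y_t$ be the least recorded value and call $\mathrm{Try}(h(t),u+y_tb_t)$. If this call fails, fail. If it succeeds, return $z_t=y_t$ together with the corresponding solutions for the two children.

Say that $z$ *solves* $(v,u)$ if $u+\sum_{t\in T_v}z_tb_t\ge0$ on $E_v$. A successful call returns such a solution, because labels below different children have disjoint supports.

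An update in step 3 multiplies at most half of the weight by $3/2$ and the rest by $1/2$. So it does not increase the total weight. Averaging preserves upper bounds on the total weight. Hence at all times
$$\sum_{z\in R}\mu_t(z)\le|R|. \tag{2}$$

### Every failure makes progress

Fix a vector $z^*$ with coordinates in $R$, indexed by the internal nodes. Define
$$\gamma_t=4n_{\ell(t)}^3,\qquad \Phi(S)=\sum_{t\in S}\gamma_t\log_2\mu_t(z_t^*).$$
Since $4a^3+a^3+b^3\le(a+b)^3$ for $0<a\le b$, induction gives
$$\sum_{t\in T_v}\gamma_t\le n_v^3. \tag{3}$$

**Lemma 3.** *Let $v$ be a head, and consider a call $\mathrm{Try}(v,u)$ with any current weights.*

(a) *The call decreases $\Phi(T_v)$ by at most $n_v^3$.*

(b) *If $z^*$ solves $(v,u)$ and the call fails, it increases $\Phi(T_v)$ by at least $5n_v^3$.*

*Proof.* For each internal node $t$ on the heavy path of $v$, steps 2–4 are executed at most once, and they change only weights indexed by $S_t$. After step 4, each of these weights is at least half its saved value. So $\Phi(S_t)$ decreases by at most $\sum_{r\in S_t}\gamma_r$. Summing and using (3) proves (a).

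We prove (b) by induction on $n_v$. It is vacuous for a leaf.

Suppose first that every internal node $t$ of the heavy path that is reached records a success with $y\le z_t^*$. Then the call reaches the last leaf of the path, and $y_t\le z_t^*$ for all these $t$. All their labels are nonpositive at that leaf. Since $z^*$ satisfies the inequality at that leaf, so do the $y_t$. The call therefore succeeds, contrary to assumption.

So there is a first node $t$ on the path that is reached and records no success with $y\le z_t^*$. Let $u'$ be the vector passed to $t$. For every earlier node $r$ of the path we have $y_r\le z_r^*$ and $b_r\le0$ on $E_t$. Hence $z^*$ solves $(t,u')$.

Put $W=n_{\ell(t)}^3$, so that $\gamma_t=4W$. We claim that every iteration of step 3 at $t$ increases $\Phi(S_t)$ by at least $W$. There are three cases.

* *The inner call succeeds.* Then $y>z_t^*$, so $\mu_t(z_t^*)$ is multiplied by $3/2$. By (a) applied to $\ell(t)$, the increase is at least $4W\log_2(3/2)-W\ge W$.
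* *The inner call fails and $y<z_t^*$.* Again $\mu_t(z_t^*)$ is multiplied by $3/2$, and the same estimate holds.
* *The inner call fails and $y\ge z_t^*$.* Since $b_t\ge0$ on $E_{\ell(t)}$, the vector $z^*$ solves $(\ell(t),u'+yb_t)$. By induction, $\Phi(T_{\ell(t)})$ increases by at least $5W$. Halving $\mu_t(z_t^*)$ costs $4W$.

Thus step 3 increases $\Phi(S_t)$ by at least $s_tW\ge6n_v^3$. In step 4 each weight keeps at least half its current value, so this step loses at most $\sum_{r\in S_t}\gamma_r$. Every other set $S_{t'}$ along the path loses at most $\sum_{r\in S_{t'}}\gamma_r$, as in (a). By (3), the net increase is at least $5n_v^3$. ∎

### Proof of Theorem 2

Call $\mathrm{Try}(\mathrm{root},u)$ up to $\lceil\log_2|R|\rceil$ times, keeping the weights. Return a solution if a call succeeds. Otherwise report that there is none.

*Correctness.* Suppose that (1) has a solution $z^*$ with coordinates in $R$. The potential $\Phi(T_{\mathrm{root}})$ starts at $0$. By (2) and (3), it never exceeds $n^3\log_2|R|$. Each failed call raises it by at least $5n^3$. Hence some call succeeds.

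*Number of calls.* We show by induction that a call at a head $v$ causes at most $n_v^7$ invocations of $\mathrm{Try}$, counting itself. This is clear for a leaf. Otherwise the heavy path has at most $n_v$ nodes, and along it $n_{\ell(t)}\le n_v/2$ and $\sum_t n_{\ell(t)}\le n_v$. The number of invocations is at most
$$n_v+\sum_t s_tn_{\ell(t)}^7\le n_v+7n_v^3\sum_t n_{\ell(t)}^4\le n_v+\tfrac78n_v^7\le n_v^7.$$
So there are $O(n^7\log|R|)$ invocations in total.

*Bit complexity.* Let $Q$ be the total number of updates and averagings of weight functions. It is polynomially bounded. Store each $\mu_t$ as a step function. It has at most $2Q+1$ intervals of constancy, since it changes value only next to medians already used. Its values are at most $|R|$ and have denominators dividing $2^Q$. Thus medians, updates and averages can be computed in polynomial time. The vectors passed to recursive calls have entries of absolute value at most $nH|R|$. ∎

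## 4. Recognition in dimension one

**Theorem 4.** *Let $L\subset\mathbb Z^n$ be positive of rank $n-1$, with $n\ge2$. In polynomial time one can decide whether $I_L$ is a complete intersection and, if so, find a tree system spanning $L$.*

In this section we identify $u$ with $-u$ in lists and orderings. A nonzero vector $u\in L$ **leaves** $X\subseteq E$ if exactly one of $u^+,u^-$ is supported in $X$.

Since $\mathbb QL=w^\perp$, we have $\operatorname{rank}L_X=|X|-1$ for every nonempty $X$. In particular, every pair of indices supports a nonzero vector of $L$. So for $\emptyset\ne X\subsetneq E$ some vector leaves $X$. Let $\kappa(X)$ be the least degree of such a vector. This number is used only in the analysis.

### The forest of a list

Let $\Lambda$ be a finite list of distinct nonzero vectors of $L$. Order it by degree, breaking ties in favor of the vector inserted earlier. Let $\operatorname{first}_\Lambda(X)$ be its first member that leaves $X$, if there is one.

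Start with the partition of $E$ into singletons. Whenever two distinct blocks satisfy
$$\operatorname{first}_\Lambda(X)=\operatorname{first}_\Lambda(Y)=b,$$
merge them, creating a node $X\cup Y$ with children $X,Y$ and label $b$. Continue as long as possible. One of $b^+,b^-$ is supported in $X$ and the other in $Y$. The result is therefore a forest of tree systems, which we denote by $\mathcal F(\Lambda)$. We identify its nodes with their leaf sets.

A block $X$ determines $b$, and hence its only possible partner. So two different merges available at the same time involve four distinct blocks, and they commute. It follows that $\mathcal F(\Lambda)$ does not depend on the order of the merges.

### The algorithm

Start with $\Lambda$ empty and perform $n-1$ rounds. In each round, first compute $\mathcal F(\Lambda)$. Then do the following for every pair of disjoint nodes $X,Y$ of this forest, **including nodes that are not roots**.

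1. Compute $g\in L_{X\cup Y}$ for which $w\cdot g|_X$ is positive and as small as possible.
2. Using Theorem 2, look for $p\in\mathbb N^X$ congruent to $g|_X$ modulo the lattice spanned by the labels at and below $X$. Likewise, look for $q\in\mathbb N^Y$ congruent to $-g|_Y$ modulo the labels at and below $Y$.
3. If both exist, insert $p-q\in L$ into $\Lambda$, unless it is already there.

After the last round, accept if and only if $\mathcal F(\Lambda)$ is a single tree whose labels span $L$.

### Proof of Theorem 4

Step 1 is a Hermite normal form computation that uses only the input basis, $w$, $X$ and $Y$. An inserted vector has degree $w\cdot g|_X$. Its bit size therefore has a polynomial bound independent of the round. There are $O(n^3)$ applications of Theorem 2, so the running time is polynomial.

If the algorithm accepts, then $I_L$ is a complete intersection by Proposition 1(b). Assume from now on that $I_L$ is a complete intersection. We must show that the algorithm accepts.

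Call every leaf *sound*. Call an internal node $X\cup Y$ *sound* if its children $X,Y$ are sound and its label has degree $\kappa(X)=\kappa(Y)$.

For such a node, later insertions cannot change $\operatorname{first}_\Lambda(X)$ or $\operatorname{first}_\Lambda(Y)$. Thus the sound merges can be performed first when any later forest is built. Sound nodes therefore persist, with their labels.

The maximal sound nodes form a partition $P$ of $E$. We show that each round decreases $|P|$ as long as $|P|\ge2$. Let $P$ be the partition at the start of a round, and let $\Lambda'$ be the list at its end.

Order all nonzero vectors of $L$ by degree. Within each degree, put the members of $\Lambda'$ first, in their given order. Each degree contains finitely many vectors. Let $G$ consist of those $u$ for which $f_u$ is not in the ideal generated by the binomials of earlier vectors.

The binomials of $G$ generate $I_L$. They do so minimally: otherwise a nontrivial $K$-linear combination of those of one degree would lie in the ideal generated in lower degrees, and its last term would contradict the definition of $G$. By the graded Nakayama lemma, $|G|=n-1$. By (F1), $G$ spans $L$, so it is a basis.

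For $\emptyset\ne X\subsetneq E$, let $u_X$ be the first vector of $L$ that leaves $X$. Then
$$u_X\in G. \tag{4}$$
Indeed, a path in $\mathbb N^n$ that starts in $\mathbb N^X$ and uses no step leaving $X$ stays in $\mathbb N^X$. So earlier vectors cannot connect $u_X^+$ to $u_X^-$, and (F1) gives (4).

The label of a sound node with child $X$ equals $u_X$, so it lies in $G$. The trees below the blocks of $P$ have $n-|P|$ labels in total, and these are distinct by Proposition 1(b). Each is supported inside one block, so none leaves a block of $P$.

This leaves only $|P|-1$ elements of $G$ for the $|P|$ vectors $u_X$ with $X\in P$. Hence
$$u_X=u_Y=b$$
for some distinct $X,Y\in P$. Choose the sign so that $b^+\in\mathbb N^X$ and $b^-\in\mathbb N^Y$.

The labels at and below $X$ and $Y$, together with $b$, are $|X|+|Y|-1$ members of a basis of $L$. They lie in $L_{X\cup Y}$, which has that rank. Therefore they form a basis of $L_{X\cup Y}$.

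The functional $u\mapsto w\cdot u|_X$ vanishes on these labels and takes the value $\deg b$ on $b$. So the vector $g$ computed for $X,Y$ is congruent to $b$ modulo the labels. Both searches in step 2 therefore have solutions, namely $b^+$ and $b^-$. Consequently $\Lambda'$ contains a vector of degree $\deg b$ that leaves $X$.

By the choice of the order, this forces $b=u_X\in\Lambda'$. Thus
$$\operatorname{first}_{\Lambda'}(X)=\operatorname{first}_{\Lambda'}(Y)=b,\qquad \deg b=\kappa(X)=\kappa(Y).$$
So $X\cup Y$ is a sound node of $\mathcal F(\Lambda')$, and $|P|$ has decreased.

After $n-1$ rounds, $E$ is sound. Construct $G$ as above from the final list. The $n-1$ labels of the tree lie in $G$ by (4), so they span $L$. The algorithm accepts. ∎

## 5. Lowering the dimension

Let $L$ be positive with $d=n-\operatorname{rank}L\ge2$. In this section, $a_i$ denotes the image of the unit vector $e_i$ in $\mathbb Q^n/\mathbb QL$. For $X\subseteq E$, let $V_X$ be the rational span of $\{a_i:i\in X\}$, and let $C_X$ be the cone that these vectors generate. Put $C=C_E$. The vector $w$ induces a functional that is positive on every $a_i$, so $C$ is pointed.

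A pair $(i,j)$ of indices in $X$ is **good for $X$** if every linear functional $\theta$ on $V_X$ that is nonnegative on $C_X$ can be written as
$$\theta=\theta'+\theta'',\qquad \theta',\theta''\ge0\text{ on }C_X,\qquad \theta'(a_i)=\theta''(a_j)=0.$$

**Lemma 5.** *Let $(i,j)$ be good for $E$, and put $\delta=w_je_i-w_ie_j$. Then $\delta\notin\mathbb QL$. If $I_L$ is a complete intersection, then so is $I_{L+\mathbb ZN\delta}$ for every integer $N\ge1$.*

*Proof.* If $\delta\in\mathbb QL$, then $a_i$ and $a_j$ are proportional. Every nonnegative functional would then vanish on $a_i$, which is false for $w$.

Every facet of $C$ contains $a_i$ or $a_j$. To see this, decompose a functional $\theta$ defining the facet. Both $\theta'$ and $\theta''$ vanish on the facet, so they are multiples of $\theta$. At least one of them is nonzero.

The lattice $L+\mathbb ZN\delta$ is orthogonal to $w$, hence positive. By Proposition 1 we may take $K=\mathbb C$. Put
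$$J=I_L+(x_i^{Nw_j}-x_j^{Nw_i}).$$
For $F\subseteq E$, let $Z_F$ be the set of zeros of $J$ with support exactly $F$. Its points satisfy $x^u=1$ for all $u\in L_F$. Hence
$$\dim Z_F\le|F|-\operatorname{rank}L_F=\dim V_F.$$
If $i,j\in F$, its points also satisfy $x^{N\delta}=1$, and then $\dim Z_F\le\dim V_F-1$. In particular, $\dim Z_E\le d-1$.

Now let $F\ne E$ and $\xi\in Z_F$. Consider the smallest face of $C$ containing $\sum_{r\in F}a_r$. It contains $a_r$ for all $r\in F$. Conversely, suppose that it contains $a_k$. Clearing denominators gives an integer $M\ge1$ and a vector $c\in\mathbb N^n$ with $c_k>0$ and
$$M\sum_{r\in F}e_r-c\in L.$$
Then $\xi^c=\prod_{r\in F}\xi_r^M\ne0$, so $k\in F$.

Thus $F$ is the index set of a proper face. If this face is a facet, then $F$ contains $i$ or $j$. It then contains both, since $\xi_i^{Nw_j}=\xi_j^{Nw_i}$. Whether or not the face is a facet, we obtain $\dim Z_F\le d-2$.

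It follows that the proper ideal $J$, which is generated by $n-d+1$ elements, has height $n-d+1$. By Macaulay's unmixedness theorem, all its associated primes have dimension $d-1$. By the bound on $\dim Z_F$ for $F\ne E$, none of them contains a variable. So (F2) gives
$$J=J:(x_1\cdots x_n)^\infty=I_{L+\mathbb ZN\delta}.\qquad∎$$

**Lemma 6.** *There is a polynomial-time algorithm that either finds a pair good for $E$ or correctly reports that $I_L$ is not a complete intersection.*

*Proof.* Call $X\subseteq E$ a *section* if $|X|\ge2$, the vectors $a_i$ with $i\in X$ generate distinct extreme rays of $C$, and $C\cap V_X=C_X$. For a section $X$ and $Y\subseteq X$, put
$$\lambda(Y)=\dim(V_Y\cap V_{X\setminus Y})=\dim V_Y+\dim V_{X\setminus Y}-\dim V_X.$$
This function is submodular.

Call $X$ *connected* if $\lambda(Y)\ge1$ whenever $\emptyset\ne Y\subsetneq X$. Call $Y\subsetneq X$ a *piece* of $X$ if $|Y|\ge2$ and $V_Y\cap V_{X\setminus Y}$ is a line spanned by some $\beta\in C_Y$. These notions depend only on the rays involved. Whether a given $Y$ is a piece can be tested by linear programming.

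*Claim 1. If $\lambda(Y)=0$, then any $i\in Y$ and $j\in X\setminus Y$ form a good pair for $X$.*

Here $V_X=V_Y\oplus V_{X\setminus Y}$. Let $\theta'$ be $0$ on the first summand and $\theta$ on the second, and put $\theta''=\theta-\theta'$.

*Claim 2. A piece $Y$ of $X$ is a section, and every pair good for $Y$ is good for $X$.*

An element of $C\cap V_Y$ lies in $C_X$, so it equals $y+y'$ with $y\in C_Y$ and $y'\in C_{X\setminus Y}$. Then $y'\in V_Y\cap V_{X\setminus Y}=\mathbb Q\beta$. As $C$ is pointed, $y'$ is a nonnegative multiple of $\beta$, and so lies in $C_Y$. Hence $C\cap V_Y=C_Y$.

Let $\theta\ge0$ on $C_X$, and decompose $\theta|_{V_Y}=\theta'+\theta''$ using the good pair. Since $\beta\in C_Y$, there is a rational $\tau\in[0,1]$ with
$$\theta'(\beta)=\tau\theta(\beta),\qquad\theta''(\beta)=(1-\tau)\theta(\beta).$$
Extend $\theta'$ by $\tau\theta$ on $V_{X\setminus Y}$, and extend $\theta''$ by $(1-\tau)\theta$. These extensions are well defined and give the required decomposition.

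*Claim 3. If $I_L$ is a complete intersection, every connected section $X$ has a piece.*

Take the tree of Proposition 1(a). Choose a lowest node $v$ such that each ray of $X$ contains some $a_k$ with $k\in E_v$. Changing representatives of the rays, we may assume $X\subseteq E_v$. The node $v$ is internal because $|X|\ge2$. Let $E_1,E_2$ be the leaf sets of its children, and put $X_s=X\cap E_s$. Both sets are nonempty by the choice of $v$.

Let $\alpha\in C_{E_1}\cap C_{E_2}$ be the common image of $b_v^+$ and $b_v^-$. The equality $L_{E_v}=L_{E_1}+L_{E_2}+\mathbb Zb_v$ gives $V_{E_1}\cap V_{E_2}=\mathbb Q\alpha$. Since $X$ is connected, $\alpha\ne0$ and
$$V_{X_1}\cap V_{X_2}=\mathbb Q\alpha.$$

Suppose that $X_2=\{k\}$. Then $\alpha$ generates the extreme ray through $a_k$. Since $\alpha\in C_{E_1}$, this ray contains some $a_r$ with $r\in E_1$. Thus all rays of $X$ are represented in $E_1$, contrary to the choice of $v$. So $|X_2|\ge2$, and likewise $|X_1|\ge2$.

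Finally, $\alpha\in C\cap V_X=C_X$, so $\alpha=\alpha_1+\alpha_2$ with $\alpha_s\in C_{X_s}$. Both summands lie in $V_{X_1}\cap V_{X_2}$. At least one $\alpha_s$ is nonzero, and the corresponding $X_s$ is a piece.

*Claim 4. If a connected section $X$ has a piece, one can be found in polynomial time.*

For distinct $i,j,k\in X$, minimize $\lambda$ over the subsets of $X$ that contain $i,j$ and avoid $k$. By submodularity the minimizers are closed under intersection. Let $Y(i,j,k)$ be the smallest one. It can be computed by minimizing the submodular function $(n+1)\lambda(Y)+|Y|$ over the same subsets. We show that one of these $O(n^3)$ sets is a piece.

Let $Y_0$ be a piece, with $\beta=\sum_{r\in Y_0}p_ra_r$ and all $p_r\ge0$. Choose $i\in Y_0$ with $p_i>0$, and choose $j\in Y_0\setminus\{i\}$ and $k\in X\setminus Y_0$. Put $Y=Y(i,j,k)$.

Since $X$ is connected and $\lambda(Y_0)=1$, the set $Y_0$ is a minimizer. So $Y\subseteq Y_0$ and $\lambda(Y)=1$. Consider the vector
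$$\sum_{r\in Y}p_ra_r=\beta-\sum_{r\in Y_0\setminus Y}p_ra_r.$$
The left side is a nonzero element of $C_Y$. The right side lies in $V_{X\setminus Y}$, because $\beta\in V_{X\setminus Y_0}$. Hence $Y$ is a piece.

*The algorithm.* By linear programming, choose one index on each extreme ray of $C$. These indices form a section $X$. Test whether $X$ is connected, by minimizing $\lambda$ over the sets separating each pair of indices. If it is not connected, return a pair from Claim 1. If it is connected, look for a piece as in Claim 4, replace $X$ by that piece, and repeat. If there is no piece, report that $I_L$ is not a complete intersection.

The size of $X$ decreases at each repetition. A returned pair is good for $E$ by Claim 2, since the initial section generates $C$. A negative report is correct by Claim 3. ∎

## 6. Proofs of the main theorems

*Proof of Theorem A.* The case $L=0$ is trivial, so assume $L\ne0$. Put $d=n-\operatorname{rank}L\ge1$. Compute $w$, and let $D$ be the largest degree of a vector in the given basis. Compute an integer matrix $\Theta$ with rational kernel $\mathbb QL$, and let $H$ be the largest absolute value of its entries. Put $N=2HD+1$.

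Set $L_0=L$. For $k=1,\dots,d-1$, apply Lemma 6 to $L_{k-1}$. Reject if it gives a negative report. Otherwise it gives a good pair $(i,j)$, and we set
$$\delta_k=w_je_i-w_ie_j,\qquad L_k=L_{k-1}+\mathbb ZN\delta_k.$$
All these lattices are orthogonal to the same $w$ and have bases of polynomial size. By Lemma 5, the $\delta_k$ are linearly independent modulo $\mathbb QL$. So $L'=L_{d-1}$ has rank $n-1$. Apply Theorem 4 to $L'$, and accept exactly when it accepts. The total running time is polynomial.

If $I_L$ is a complete intersection, then by Lemmas 5 and 6 every step finds a good pair and every $I_{L_k}$ is a complete intersection. Hence the algorithm accepts.

Conversely, suppose that it accepts. We then have a tree system spanning $L'$. Any $u\in L'\setminus L$ has the form $u_0+N\sum t_k\delta_k$, with $u_0\in L$ and integers $t_k$ not all zero. Thus $\Theta u$ is a nonzero vector whose entries are divisible by $N$, and
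$$N\le\|\Theta u\|_\infty\le H\|u\|_1\le2H\deg u.$$
So every vector of $L'$ of degree at most $D$ lies in $L$.

By Proposition 1(b) and (F1), each input basis vector is an integer combination of labels of degree at most $D$. The labels that lie in $L$ therefore span $L$. Replace all other labels by zero. This gives a tree system spanning $L$. By Proposition 1(b), $I_L$ is a complete intersection, and the binomials of the nonzero labels are the required generators.

For a toric ideal, first compute a basis of $\{u:\sum u_ia_i=0\}$ by Hermite normal form. ∎

*Proof of Theorem B.* The proof of Theorem A gives a tree system spanning $L=\{u:\sum u_ia_i=0\}$. By Hermite normal form, find $u\in\mathbb Z^n$ with $\sum u_ia_i=a$, or report that there is none. The required vectors $c$ are exactly the nonnegative elements of $u+L$. Apply Theorem 2. ∎
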